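\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{When Can a Search Algorithm Stop Collusion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform commits to an algorithm that ranks $n$ patient sellers by their current and past prices. It cannot remove sellers or make payments. Consumers search sequentially at cost $s$, and sellers may share their profits. Let $w$ be the profit of the top position against rivals who price at cost, and let $M$ be the profit that a cartel can secure under every ranking. If $nw<M$, every algorithm has an equilibrium in which the sellers earn $M$. If $nw>M$, every outcome that pays each seller more than the last position would earn in a price war is the \emph{unique} subgame perfect outcome of some algorithm. This dichotomy holds for every $n$ under uniform match utilities, and for all large $n$ under any continuous positive density on $[0,1]$. In large markets the threshold is $ns=2$ whatever the distribution, and at that point the consumer surplus that the platform can guarantee jumps from none of the gains from trade to all of them. For the uniform duopoly we also find the exact threshold without profit sharing.
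\end{abstract}

\section{Introduction}

Shoppers on an online marketplace work down a list, and many stop before the end. A high position is therefore valuable, and a platform that makes positions depend on prices gains some control over what sellers charge.

The search literature first studied fixed rules, such as random order \citep{W86} and a prominent seller \citep{AVZ09}. \citet{CHL25} let the platform choose any map from prices to search orders. For two sellers, they characterize the prices that arise in some pure equilibrium of the one-shot game, and they support these prices by ``contracts'' that rank a deviating seller last. A contract deters one seller from deviating once. Sellers on a platform, however, meet every day, and if they all ignore the contract they cannot all be ranked last. In fact, every rule that depends only on current prices lets patient sellers earn the cartel profit (Proposition \ref{prop:cartel}).

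We therefore let any number of sellers interact repeatedly, and we let the algorithm use the whole history of prices. We ask: \textit{(i) when can some search algorithm prevent collusion, and (ii) which outcomes can it then obtain in every equilibrium, pure or mixed?}

Two numbers answer question (i). The first, $w$, is what a seller can earn in the top position while its rivals price at cost. It is the largest reward that the platform can guarantee to a defector. The second, $M$, is the profit that a cartel can secure however it is ranked. If $w<M/n$, each member prefers its share to the reward, and a standard argument shows that no algorithm stops the cartel. Our main result is that this is the only obstacle (Theorem \ref{thm:main}).

The difficulty is that only one seller can be first. The cartel can pay that seller to give up the position, and if it refuses, the other $n-1$ sellers can collude without it. We deal with both problems by placing sellers in a queue. Those at the front earn a fixed ``salary'' for charging requested prices, and a seller who disobeys goes to the back. One salary above $M/n$ breaks the full cartel. Since the remaining cartel is less profitable, salaries can then be cut, which lets the platform afford a second defector, and so on down the list.

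The answer to question (ii) is that a platform that can stop collusion can select almost any outcome as the unique equilibrium outcome. In a large market with match utilities in $[0,1]$, the dividing line is $ns=2$. Below it, every algorithm has an equilibrium that leaves consumers almost nothing. Above it, some algorithm gives them almost all the gains from trade in every equilibrium.

\paragraph{Related Literature} Besides \citet{CHL25}, static ranking rules are studied by \citet{BS23} and \citet{FFKT25}. The closest dynamic work is \citet{JRW23}, who show that rewarding a price cut with \emph{future} prominence can restore competition among very patient sellers. We take that idea from them. In their model, as in \citet{BLMP22}, the platform chooses which sellers to display, and a hidden seller makes no sales. Here every seller stays available, so the power of the platform comes from the search cost alone. We consider all algorithms and determine exactly when that power suffices.

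Protecting defectors one at a time is a form of divide and conquer \citep{S03}, which \citet{S04} applies to leniency programs. Singling out a first deviator to obtain uniqueness is familiar from \citet{AM92}. Our collusive equilibria adapt the punishments of \citet{A86} and \citet{FM86}, and the geometric arguments of \citet{B56} and \citet{FLM94}.

Section \ref{sec:model} presents the model. Section \ref{sec:impl} constructs the cartel and the algorithm. Section \ref{sec:threshold} shows that their conditions meet. Section \ref{sec:disc} treats collusion without side payments.

\section{The Model}\label{sec:model}

There are $n\ge2$ sellers with zero marginal cost. They choose prices from a finite grid $X\subset[0,1]$ that contains $0$ and $1$. In each period a new unit mass of consumers arrives. A consumer's match utilities $u_1,\dots,u_n$ are independent draws from a distribution $F$ with a continuous, strictly positive density $f$ on $[0,1]$. Buying from seller $i$ gives her $u_i-p_i$, and her outside option is zero.

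\subsection{Sequential Search}

A consumer observes the prices $p$ and the search order $\sigma$. She inspects sellers in that order, stops optimally, and has free recall. When indifferent, she continues. The first inspection is free and each later one costs $s\in(0,\E u_1)$. For $n=2$ this is the search problem of \citet{CHL25}. Let $\pi_i(p,\sigma)$ be the profit of seller $i$. Profits are nonnegative and sum to at most one.

Define the reservation value $A\in(0,1)$ by $\int_A^1(1-F(u))\,du=s$, as in \citet{W79}. Let $\omega\ge0$ be the best surplus the consumer has in hand. We need only two facts about her behavior.
\begin{itemize}
\item[(S1)] She continues if $\omega\le A-p_j$, where $j$ is the next seller.
\item[(S2)] She stops if $\omega>A-p_j$ for every remaining seller $j$.
\end{itemize}
Let
\[
d(x)=\Pr\Big(u_1-x>\min\big\{A,\max_{j\ge2}u_j\big\}\Big).
\]

\begin{lemma}[Top Position]\label{lem:top}
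A seller who charges $x$ and is ranked first sells at least $d(x)$, whatever its rivals charge. If all its rivals charge zero, it sells at most $d(x)$ in any position.
\end{lemma}

Appendix \ref{app:search} proves the two facts and the lemma. Our results use three numbers:
\[
w=\max_{x\in X}x\,d(x),\qquad
M=\max_{p\in X^n}\min_\sigma\sum_i\pi_i(p,\sigma),\qquad
v=\max_{x\in X}\pi_n\big((0,\dots,0,x),(1,\dots,n)\big).
\]
Here $v$ is the profit of the last position in a price war. By (S2), $v\le F(A)^{n-1}$.

\subsection{Search Algorithms and Full Implementation}

The platform commits to an \emph{algorithm}, and each period $t=0,1,\dots$ then has four stages.
\begin{enumerate}
\item The algorithm sends a public message from a finite set, such as a list of requested prices.
\item Sellers simultaneously set prices.
\item The algorithm chooses the search order, and sellers earn their profits.
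\item Each seller may give any part of its current profit to other sellers, or discard it.
\end{enumerate}
The algorithm may randomize and may depend on all earlier messages, prices and orders. It does not observe the side payments of stage 4. Sellers observe everything and maximize average discounted payoffs with discount factor $\delta$.

\emph{Equilibrium} means subgame perfect equilibrium, with mixing allowed. Every algorithm has one. Indeed, the game without stage 4 has an equilibrium because it is discounted, with finitely many observed actions at each stage \citep{FL83}. This remains an equilibrium if sellers never make payments and ignore any that are made.

An \emph{outcome} $\mu$ is a lottery over pairs $(p,\sigma)$, with expected profits $\pi_i(\mu)$. The contracts of \citet{CHL25} prescribe outcomes with a deterministic $p$.

\begin{definition}
An algorithm fully implements $\mu$ if, in every equilibrium, prices and orders are drawn from $\mu$ in every period. The outcome $\mu$ is fully implementable if, for every $\delta$ close enough to one, some algorithm fully implements it.
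\end{definition}

The following assumptions are not used until Section \ref{sec:threshold}.

\begin{assumption}\label{as:F}
Either $F$ is uniform, or $n\ge n_0(F)$, a number that depends only on $F$.
\end{assumption}

\begin{assumption}\label{as:X}
The largest gap in $X$ is small enough, given $F$, $n$ and $s$.
\end{assumption}

\section{Fully Implementable Outcomes}\label{sec:impl}

\subsection{The Cartel}

Call an algorithm \emph{memoryless} if it applies the same rule in every period and ignores earlier periods.

\begin{proposition}\label{prop:cartel}
(a) Suppose that $nw<M$. For $\delta$ close to one, every algorithm has an equilibrium in which industry profit is at least $M$ in every period.

(b) For any $n$ and $s$, every memoryless algorithm has, for $\delta$ close to one, an equilibrium in which expected industry profit is at least $M$ in every period.
\end{proposition}

\begin{proof}
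(a) Let $\gamma=M/n$ and fix an integer $L>1/\gamma$. While cooperating, sellers charge prices that attain $M$, discard any excess, and divide $M$ equally. Any deviation starts a war, in which all charge zero for $L$ periods and then cooperate again. A price deviation during a war restarts it. No payments are made after a price deviation or during a war, and any such payments are ignored.

In the cooperative phase, conforming yields at least $\delta\gamma$, and a one-shot deviation yields at most $1-\delta+\delta^{L+1}\gamma$. The first is larger for $\delta$ near one because $L\gamma>1$. In a war, conforming yields at least $\delta^L\gamma$. By Lemma \ref{lem:top}, deviating yields at most $(1-\delta)w+\delta^{L+1}\gamma$, which is no larger once $\delta^L\gamma\ge w$.

(b) Take an equilibrium of the one-shot game, with profits $a_i$. If $\sum_ia_i\ge M$, repeat it. Otherwise divide $M$ so that each seller receives more than $a_i$, and punish deviations by permanent reversion to that equilibrium.
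\end{proof}

\subsection{Queues and Ladders}

A \emph{schedule} $(k,\ell,x)$, with $1\le\ell\le k\le n-1$ and $x\in X$, places $k$ \emph{holders} in the first $k$ positions. The first $\ell$ of them charge $x$ and the rest charge zero. The other $n-k$ sellers, the \emph{outsiders}, charge what they like and follow in ascending order of price. The \emph{zero schedule} is the same arrangement with all $k$ holders charging zero.

\begin{definition}\label{def:ladder}
A rung is a schedule $(k,\ell,x)$ together with numbers $g$ and $e$ such that, for all prices of the outsiders,
\begin{itemize}
\item the holders jointly earn at least $kg$ under the schedule;
\item the outsiders jointly earn at most $(n-k)e$, both under the schedule and under the zero schedule.
\end{itemize}
A ladder is a sequence of rungs $j=1,\dots,m$ with $k_1=1$, $k_m=n-1$ and $k_{j+1}-k_j\in\{0,1\}$, such that
\[
g_1>M/n,\qquad e_j<g_{j+1}\le g_j\quad(j<m),\qquad e_m<g_m.
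\]
\end{definition}

Thus $g$ is a salary that the platform can guarantee to each holder, and $e$ bounds the per capita profit of a cartel of outsiders. On a ladder, each salary outbids the cartel left by the previous rung. The next lemma supplies rungs. Its proof is in Appendix \ref{app:search}.

\begin{lemma}\label{lem:rung}
Under the schedule $(k,\ell,x)$, the holders jointly earn at least $x\,d(x)$. If $\ell=k$ and $x\le A$, they also earn at least $x\,(1-F(A+x)^k)$. Under this schedule or the zero schedule, the outsiders jointly earn at most
\[
\max_{0\le y\le A}\ y\,F(A+x-y)^{\ell}\,F(A-y)^{k-\ell}.
\]
\end{lemma}

\begin{proposition}\label{prop:ladder}
If a ladder exists, every outcome $\mu$ with $\min_i\pi_i(\mu)>v$ is fully implementable.
\end{proposition}

The proof rests on two lemmas. Call $(k,\gamma,T)$ \emph{attainable} if for every $\varepsilon>0$ there is an algorithm with the following property: for all $\delta$ close to one, every equilibrium gives each of sellers $1,\dots,k$ at least $\gamma-\varepsilon$, and gives all sellers together at most $T+\varepsilon$. By symmetry, any $k$ sellers can be the protected ones. Always choosing the order that minimizes industry profit shows that $(0,\gamma,M)$ is attainable for every $\gamma$.

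\begin{lemma}[Queue]\label{lem:queue}
Take a rung with $k$ holders and a salary $\gamma\in(e,g]$. If $(k-1,\gamma,T)$ is attainable for some $T<n\gamma$, then $(k,\gamma,k\gamma+(n-k)e)$ is attainable.
\end{lemma}

The first $k$ sellers in the queue are the holders, and an obedient holder is paid $\gamma$ through its own sales. If disobedience were frequent, every seller would soon reach the front and could then secure $\gamma$. The industry does not earn $n\gamma$, so disobedience must be rare. The holders must also be kept from earning \emph{more} than $\gamma$, since otherwise the cartel could route its profit through them. The platform does this by switching to the zero schedule whenever they have been overpaid.

At the end of the ladder only one seller is unprotected, and it earns less than all the others. Call $(h,H)$, with $v\le h<H$, an \emph{available punishment} if the following holds for every $\varepsilon>0$ and all $\delta$ close to one: for each seller $i$ there is an algorithm all of whose equilibria give $i$ at most $h+\varepsilon$ and every other seller at least $H-\varepsilon$.

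\begin{lemma}[Enforcement]\label{lem:enforce}
Let $(h,H)$ be available, and let $\min_i\pi_i(\mu)>h$.
\begin{enumerate}
\item[(a)] The outcome $\mu$ is fully implementable, with equilibrium payoffs exactly $\pi_i(\mu)$.
\item[(b)] If $\pi(\mu)=(a,b,\dots,b)$ and $\beta\in(0,1)$ satisfies $\beta b>a$, then $((1-\beta)v+\beta a,\ \beta b)$ is available.
\end{enumerate}
\end{lemma}

Part (b) uses one punishment to enforce a price war, which gives a harsher punishment. Repeating this step drives $h$ down to $v$. The proofs of both lemmas and of Proposition \ref{prop:ladder} are in Appendix \ref{app:main}.

\section{The Threshold}\label{sec:threshold}

A ladder requires an inequality for each size of the remaining cartel. Appendix \ref{app:ladder} shows that in the search model the first inequality implies the rest. Each defector at the top of the list intercepts consumers, and the profit of the cartel behind it falls fast enough for the platform to afford the next defector. Together with Propositions \ref{prop:cartel} and \ref{prop:ladder}, this gives the main result.

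\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:F} and \ref{as:X} hold, and let $s\in(0,\E u_1)$ be arbitrary.
\begin{enumerate}
\item[(i)] If $nw<M$, then for $\delta$ close to one, every algorithm has an equilibrium in which industry profit is at least $M$ in every period.
\item[(ii)] If $nw>M$, then every outcome that gives each seller more than $v$ is fully implementable.
\end{enumerate}
\end{theorem}

To evaluate the threshold, define
\[
\bar w=\max_{x\in[0,1]}x\,d(x),\qquad
\bar M=\max\Big\{\max_{0\le p\le A}p\,(1-F(p)^n),\ \max_{0\le p\le1}p\,(1-F(p))\Big\}.
\]
Under any order, a common price $p$ earns at least $p(1-F(p))$. By (S1), it earns $p(1-F(p)^n)$ if $p\le A$. Hence, as the grid becomes fine, $w\to\bar w$ and $\liminf M\ge\bar M$.

\begin{corollary}[Uniform Match Utilities]\label{cor:uniform}
Let $F$ be uniform. There is a unique search cost $s_n$ at which $n\bar w=\bar M$, and at this cost $\bar w=\frac14(1-A+A^n/n)^2$. Under Assumption \ref{as:X}, case (i) holds if $s<s_n$ and case (ii) holds if $s>s_n$.
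\end{corollary}

\begin{center}
\begin{tabular}{l|cccccc}
$n$ & 2 & 3 & 5 & 10 & 100 & 1000\\ \hline
Threshold $s_n$ & 0.242 & 0.213 & 0.166 & 0.107 & 0.0164 & 0.00188\\
Cartel profit at $s_n$ & 0.276 & 0.333 & 0.418 & 0.536 & 0.819 & 0.939
\end{tabular}
\end{center}

The running example of \citet{CHL25} has $n=2$ and $s=0.045$, so no algorithm protects its consumer-optimal contract from a patient cartel. With a hundred sellers and the same search cost, the platform can enforce prices close to cost.

\begin{corollary}[Large Markets]\label{cor:large}
Fix any $F$. Let $n\to\infty$ and $ns\to z\in(0,\infty)$, with a sufficiently fine grid and sufficiently patient sellers for each $n$.
\begin{itemize}
\item If $z<2$, every sequence of algorithms has equilibria in which industry profit tends to one and consumer surplus tends to zero.
\item If $z>2$, then for large $n$ every common price in $X\cap[1/n,A]$, with a uniformly random order, is fully implementable. In particular, the platform can make consumer surplus tend to one in every equilibrium.
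\end{itemize}
\end{corollary}

The distribution drops out because, when $s$ is small, the top seller faces an almost linear demand curve whose total area is $s$. It captures half of that area, so $w\approx s/2$. Both corollaries are proved in Appendix \ref{app:main}.

\section{Discussions}\label{sec:disc}

\subsection{Tacit Collusion}

Now remove stage 4. Part (ii) of Theorem \ref{thm:main} holds with the same proof. The cartel, however, can share its profit only through prices, and the platform can interfere with that. The counterpart of $M/n$ is
\[
K=\inf_{\lambda}\ \max_{p}\ \min_\sigma\ \sum_i\lambda_i\pi_i(p,\sigma),
\]
where $\lambda$ ranges over probability vectors, and $p$ ranges over vectors in $X^n$ with $p_i=1$ whenever $\lambda_i=0$.

\begin{theorem}\label{thm:tacit}
Suppose that side payments are impossible.
\begin{enumerate}
\item[(i)] Let $n$ and $F$ be arbitrary, and let $w<\gamma<K$. For $\delta$ close to one, every algorithm has an equilibrium in which each seller earns $\gamma$.
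\item[(ii)] Let $n=2$, let $F$ be uniform, and suppose that Assumption \ref{as:X} holds. If $w>K$, every outcome that gives each seller more than $v$ is fully implementable.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:main}. Thus the market of \citet{CHL25} has the same dichotomy under tacit collusion, with threshold $w=K$.

For general $n$, take $y\in X$ with $\int_y^1(1-F)\ge(n-1)s$. If the seller with the largest weight charges $y$ and the others charge one, consumers reach it in any position. Hence $K\ge y(1-F(y))/n$. Since $nw\to z/2$ in large markets, tacit collusion cannot be stopped when $z$ is a small constant, for example $z<1/8$ under uniform $F$. The critical search cost therefore remains of order $1/n$.

\subsection{Scope}

Under uniform $F$, our punishments need only orders that ascend in price after the first position. Corollary \ref{cor:uniform} therefore also applies to a platform that merely picks one featured seller and breaks ties, after which consumers follow Weitzman's rule. The target outcome must then use such orders too.

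With two sellers, $v$ is a lower bound on every equilibrium payoff, so the payoff condition in part (ii) cannot be lowered. With more sellers we do not treat outcomes that pay some seller $v$ or less. We also leave open the exact threshold for tacit collusion when $n\ge3$. For a small market with nonuniform $F$, we have only the separate conditions of Propositions \ref{prop:cartel} and \ref{prop:ladder}.

\appendix

\section{The Sequential Search Problem}\label{app:search}

Inspecting seller $j$ and then stopping gains $\E(u_j-p_j-\omega)^+-s$, which is nonnegative exactly when $\omega\le A-p_j$. This gives (S1). The gain from any continuation is at most the sum of $(u_j-p_j-\omega)^+-s$ over the sellers inspected, and the decision to inspect $j$ is independent of $u_j$. This gives (S2).

\paragraph{Proof of Lemma \ref{lem:top}} Let seller 1 be ranked first. If $u_1-x>A$, the consumer stops and buys, by (S2). If $u_1-x>\max_{j\ge2}u_j$, she buys from seller 1 wherever she stops.

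Now let all rivals charge zero, and suppose that she buys from seller 1. If she inspected everyone, then $u_1-x\ge\max_{j\ge2}u_j$. Otherwise she declined to inspect a rival, so $u_1-x>A$ by (S1). Ties have probability zero. \qed

\paragraph{Proof of Lemma \ref{lem:rung}} The first bound follows from Lemma \ref{lem:top}. For the second, suppose that some holder has $u_i>A+x$. If the consumer reaches that holder, she stops there and buys from a holder, by (S2). If she stops earlier, then $\omega>A-x\ge0$ by (S1), and again she buys from a holder.

For the outsiders we use effective values, as in \citet{Ar17} and \citet{CDK18}. Let $J$ be the outsider that maximizes $\min\{u_j,A\}-p_j$, with ties going to the earliest. Suppose that the consumer buys from outsider $j$. When she inspected $j$, it was the cheapest remaining seller, so at that moment $0\le\omega\le A-p_j$ by (S2). Hence $p_j\le A$, and every holder offers a surplus of at most $A-p_j$.

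We claim that $j=J$ almost surely. An earlier outsider $l$ has $u_l-p_l\le\min\{u_j,A\}-p_j$, strictly with probability one. A later outsider $l$ has $A-p_l\le A-p_j$. It also has $\min\{u_l,A\}-p_l\le u_j-p_j$, either because it was inspected and rejected or, if it was not inspected, by (S1). This proves the claim.

Since $J$ is independent of the holders' match utilities, the outsiders earn at most
\[
\E\big[\,p_J\,1_{\{p_J\le A\}}\,F(A+x-p_J)^\ell F(A-p_J)^{k-\ell}\,\big].
\]
The zero schedule is the case $x=0$, in which the bound is smaller. \qed

\section{The Existence of a Ladder}\label{app:ladder}

We show that under Assumptions \ref{as:F} and \ref{as:X}, a ladder exists whenever $nw>M$. If $n\bar w<\bar M$, then $nw<M$ on all fine grids and there is nothing to prove. So assume that
\begin{equation}\label{eq:hyp}
n\bar w\ge\bar M.
\end{equation}
For each maximizer $x\in[0,1]$ of $x\,d(x)$, we use Lemma \ref{lem:rung} to construct rungs with $g_1=x\,d(x)$, $e_j<g_{j+1}\le g_j$ and $e_m<g_m$. The bounds are continuous in the schedule prices, and the weak inequalities persist at nearby prices. On a fine grid, a grid maximizer lies near the compact set of maximizers on $[0,1]$. Using it in place of $x$, and rounding any other schedule price to the grid, we obtain a ladder with $g_1=w>M/n$.

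\subsection{Results under Uniform Distribution}

Here $d(y)=1-A+A^n/n-y$ for $y\le1-A$, and $d(y)=(1-y)^n/n$ for $y\ge1-A$. On the second branch, $ny\,d(y)<1/4\le\bar M$. By \eqref{eq:hyp}, the maximizer therefore lies inside the first branch, so
\[
x=x(A):=\tfrac12(1-A+A^n/n),\qquad \bar w=x^2,\qquad nx^2\ge A(1-A^n).
\]
The function $x(\cdot)$ is decreasing. Hence \eqref{eq:hyp} also gives
\begin{equation}\label{eq:test}
n\,x(a)^2<a(1-a^n)\quad\Longrightarrow\quad A<a.
\end{equation}
All schedules in this subsection have $\ell=1$. By Lemma \ref{lem:rung}, the outsiders earn at most $(A+x)^2/4$ when $k=1$. When $k\ge2$ they earn at most $\max_{0\le y\le A}y(A-y)^{k-1}\le A^k/(2k)$.

\paragraph{Two sellers.} Condition \eqref{eq:test} applies with $a=1/3$, since $169/648<8/27$. So $A<1/3<x$, and the single rung has $e_1=(A+x)^2/4<x^2=g_1$.

\paragraph{Three sellers.} Condition \eqref{eq:test} applies with $a=2/5$, since $3x(a)^2<0.29<a(1-a^3)$. So $x>3/10$ and $A<4x/3$. Use the following three rungs.
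\begin{center}
\begin{tabular}{cccl}
$k$ & price & $g$ & \multicolumn{1}{c}{$e$}\\ \hline
1 & $x$ & $x^2$ & $(A+x)^2/8<49x^2/72<3x^2/4$\\
1 & $x/2$ & $3x^2/4$ & $(A+x/2)^2/8<121x^2/288<x^2/2$\\
2 & $x$ & $x^2/2$ & $A^2/4<4x^2/9<x^2/2$
\end{tabular}
\end{center}

\paragraph{Four or more sellers.} Let $a=1-1/\sqrt n\ge1/2$. We first show that $a^{n-2}\le1/n$. The function $\psi(t)=2\ln t+(t^2-2)\ln(1-1/t)$ vanishes at $t=2$. For $t\ge2$,
\[
\psi'(t)=\frac2t+2t\ln\Big(1-\frac1t\Big)+\frac{t^2-2}{t(t-1)}
\le\frac2t-\Big(2+\frac1t\Big)+\Big(1+\frac1t\Big)\le0.
\]
So $\psi(\sqrt n)\le0$, which is the claim. It follows that $a^n\le a^2(1-a)^2\le1/16$, and
\[
n\,x(a)^2=\tfrac14\big(1+a^n/\sqrt n\big)^2<\tfrac{15}{32}\le a(1-a^n).
\]
By \eqref{eq:test}, $A<a$. Consequently $A^n\le1/16$, and
\begin{equation}\label{eq:unif}
A\le\tfrac{16}{15}\,nx^2,\qquad A^{k-1}\le1-k/n\quad(2\le k\le n-1).
\end{equation}
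The last inequality holds at $k=2$ and at $k=n-1$, and in between by convexity.

For $k=1,\dots,n-1$, use the schedule $(k,1,x)$ with $g_k=x\,d(x)/k=x^2/k$. Since $A+2x=1+A^n/n\le65/64$,
\[
(A+x)^2=A(A+2x)+x^2\le\big(\tfrac{13}{12}n+1\big)x^2<2(n-1)x^2 .
\]
Thus $e_1=(A+x)^2/(4(n-1))<g_2$. For $k\ge2$, \eqref{eq:unif} gives
\[
e_k=\frac{A^k}{2k(n-k)}\le\frac{A}{2kn}\le\frac{8x^2}{15k}<\frac{x^2}{k+1}.
\]
These are the required inequalities.

\subsection{Results under General Distributions}

Let $\underline f=\min f$ and $m_0=\max_pp(1-F(p))$. Let $\Delta$ be the gap between the two highest of $n$ draws from $F$. The corresponding gap in quantiles has mean $1/(n+1)$, so $\E\Delta\le\varepsilon_n:=1/((n+1)\underline f)$. We have
\[
1-F(A+y)\le d(y)\le1-F(A+y)+\Pr(\Delta>y)/n,
\]
and Markov's inequality gives
\begin{equation}\label{eq:approx}
0\le y\,d(y)-y\,(1-F(A+y))\le\varepsilon_n/n .
\end{equation}

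Let $x$ be a maximizer, and write $\theta=F(A+x)$ and $\eta=1-\theta$. Below, ``large $n$'' depends only on $F$. By \eqref{eq:hyp}, $n\bar w\ge m_0$, so \eqref{eq:approx} gives $x\eta\ge\bar w/2$ for large $n$. In particular $x<1-A$. The price $(1-A)/2$ shows that $\bar w\ge\underline f(1-A)^2/4$. Therefore
\begin{equation}\label{eq:eta}
\eta\ge\frac{\bar w}{2(1-A)}\ge\tfrac14\sqrt{\underline f\,\bar w}\ge\tfrac14\sqrt{\underline f\,m_0/n}.
\end{equation}
Let $r=\max_{0\le y\le1}yF(1-y)<1$, and fix $a\in(0,1/2)$ with $r<(1-2a)F(1-a)$. We use the schedules $(k,k,x)$ for $k=1,\dots,n-1$. In each of two cases we define a nonincreasing sequence $g_1,\dots,g_n$ and check that $e_k<g_{k+1}$ for $k\le n-1$.

\paragraph{Case 1: $A\le1-a$.} Now $\bar w\ge\underline fa^2/4$, so by \eqref{eq:eta}, $\theta\le1-\underline fa/8$. Take $g_k=x\,d(x)/k$ and $e_k=\theta^k/(n-k)$. Since $(k+1)(n-k)\ge n$,
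\[
(k+1)e_k\le(k+1)^2\theta^k/n .
\]
The numerator is bounded by a constant that depends only on $F$. For large $n$ the right side is below $\bar w$, which means that $e_k<g_{k+1}$.

\paragraph{Case 2: $A>1-a$.} Now $x<a<A$. Take $g_1=x\,d(x)\ge x\eta$, and for $k\ge2$ take
\[
g_k=\frac{x(1-\theta^k)}{k}=x\eta\,\frac{1+\theta+\dots+\theta^{k-1}}{k}.
\]
This sequence is nonincreasing, and $g_{k+1}\ge x\eta\,\theta^{k/2}$ by the inequality of arithmetic and geometric means. Since $A+x<1$, Lemma \ref{lem:rung} allows $e_k=r\theta^{k-1}/(n-k)$.

For large $n$, \eqref{eq:hyp} and \eqref{eq:approx} give
\[
nx\eta\ge(1-a)\big(1-F(1-a)^n\big)-\varepsilon_n\ge1-2a>r/\theta .
\]
Also $\theta^{(n-1)/2}\le1/n$ for large $n$, by \eqref{eq:eta}. By convexity, $\theta^{k/2}\le1-k/n$ for $0\le k\le n-1$. Hence
\[
e_k<\frac{x\eta\,\theta^k}{1-k/n}\le x\eta\,\theta^{k/2}\le g_{k+1}.
\]
This completes the construction. With Propositions \ref{prop:cartel} and \ref{prop:ladder}, it proves Theorem \ref{thm:main}. \qed

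\section{Proofs of the Main Results}\label{app:main}

\subsection*{Proof of Lemma \ref{lem:queue}}

Let $T'=k\gamma+(n-k)e<n\gamma$. Take any $\varepsilon\in(0,\gamma/2)$ small enough that
\[
\rho:=\frac{\max\{T,T'\}+2\varepsilon}{n(\gamma-2\varepsilon)}<1 .
\]
Choose a multiple $N$ of $n$ with $\rho^{N/n}\le\varepsilon$. The \emph{fallback} is an algorithm that attains $(k-1,\gamma,T)$ within $\varepsilon$. Let $\delta$ be large enough for the fallback and for $3N(1-\delta)\le\varepsilon$.

\paragraph{Step 1: the algorithm.} Sellers stand in a queue, initially $1,\dots,n$. There are up to $N$ rounds, and in each round the first $k$ sellers in the queue are the holders. Each holder has a balance $b_i$, which is zero when the round starts.

In a period with $\sum_ib_i<0$, the platform requests the zero schedule. Otherwise it asks the $\ell$ holders with the highest balances to charge $x$, and the other holders to charge zero. After seeing the prices, it ranks sellers as the schedule prescribes. Among the first $\ell$ positions, it gives the more profitable ones to holders with higher balances. If all holders obey, each balance $b_i$ changes by $\gamma-\pi_i$.

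If some holder disobeys, the round ends with that period. The lowest-numbered disobedient holder moves to the back of the queue, and all other sellers keep their relative order. After round $N$ the platform switches permanently to the fallback, protecting the $k-1$ holders of that round who were not sent back.

\paragraph{Step 2: balances are bounded.} When $\sum_ib_i\ge0$, the holders earn between $k\gamma$ and one, so the sum falls by an amount in $[0,1]$. When $\sum_ib_i<0$, it rises by $k\gamma\le1$. Hence $|\sum_ib_i|\le1$ throughout a round.

If $b_i>b_j$, then $0\le\pi_i-\pi_j\le1$. By induction, any two balances therefore differ by at most one, and so $|b_i|\le2$.

The balance $b_i$ is a partial sum of the terms $\gamma-\pi_i$. By summation by parts, the discounted sum of these terms over the obedient periods of a round is at most $2$ in absolute value. For the holders together, the corresponding bound is $1$.

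\paragraph{Step 3: payoffs at the start of a round.} Fix an equilibrium and a history at which a round starts, at date $t$. Let $U_i$ be the continuation payoffs.

A holder can obey and pay nothing until the fallback starts, and then return to its equilibrium strategy. It is never sent back, and it is protected in the fallback. In each round its discounted shortfall from $\gamma$ is at most $2$, plus $1$ for the final period. So
\begin{equation}\label{eq:floor}
U_i\ge\gamma-\varepsilon-3N(1-\delta)\ge\gamma-2\varepsilon\qquad\text{for every holder } i .
\end{equation}

Let $\tau_j$ be the first date after round $j$, with $\tau_0=0$, and with $\tau_j=\infty$ if round $j$ is never completed. In each round, the discounted excess of industry profit over $T'$ is at most $1$, plus $1$ for the final period. Side payments cannot raise the sum of payoffs. With $\phi=\E\,\delta^{\tau_N-t}$, we obtain
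\begin{equation}\label{eq:cap}
\sum_iU_i\le(1-\phi)T'+\phi\,(T+\varepsilon)+\varepsilon\le\max\{T,T'\}+2\varepsilon .
\end{equation}

\paragraph{Step 4: disobedience is rare.} Consider a history at date $\tau_j<\infty$, where $j\le N-n$. Every outsider advances one place whenever a round ends. So if $\tau_{j+n}<\infty$, every seller is a holder at the start of one of the rounds $j+1,\dots,j+n$. Per-period payoffs are nonnegative. Applying \eqref{eq:floor} at the first such round for seller $i$ gives
\[
U_i\ge(\gamma-2\varepsilon)\,\E\,\delta^{\tau_{j+n}-\tau_j}\qquad\text{for every seller } i .
\]
Sum over $i$ and use \eqref{eq:cap}. This gives $\E\,\delta^{\tau_{j+n}-\tau_j}\le\rho$, conditional on any such history. Iterating, $\E\,\delta^{\tau_N}\le\rho^{N/n}\le\varepsilon$.

At date zero, \eqref{eq:cap} now bounds the total payoff by $T'+\varepsilon(T+\varepsilon)+\varepsilon$, and \eqref{eq:floor} protects sellers $1,\dots,k$. Since $\varepsilon$ can be arbitrarily small, $(k,\gamma,T')$ is attainable. \qed

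\subsection*{Proof of Lemma \ref{lem:enforce}}

(a) In each period, the platform draws $(p,\sigma)$ from $\mu$, requests $p$, and uses $\sigma$. After the first period in which someone disobeys, it switches permanently to the punishment of the lowest-numbered disobedient seller.

Consider a history with no disobedience so far, after the current draw. Seller $i$ can obey and pay nothing until a punishment starts, and then follow its equilibrium strategy. It is never the one punished. Each future draw is independent of whether anyone disobeyed before it. Allowing for the current period and for the period of disobedience, this plan yields at least
\[
\min\{\pi_i(\mu),H-\varepsilon\}-2(1-\delta).
\]
Suppose that some sellers disobey with positive probability at this history, and let $i$ be the lowest-numbered of them. Whenever $i$ disobeys it is punished, so disobeying yields at most $1-\delta+h+\varepsilon$. For small $\varepsilon$ and $\delta$ near one, this is less than the payoff above, a contradiction.

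Hence all sellers obey at every such history. By paying nothing, each seller secures $\pi_i(\mu)$. Total payoffs are at most $\sum_i\pi_i(\mu)$, so these bounds are equalities.

(b) By symmetry it suffices to punish seller 1. Choose $L=L(\delta)$ with $\delta^L\to\beta$. For $L$ periods, seller 1 is ranked last and may charge any price, while the others are asked to charge zero. Their disobedience is punished as in (a). If there is none, the algorithm of (a) then starts.

We argue backward over these $L$ periods. Suppose that nobody disobeys in later periods. A seller $j\ne1$ who obeys now gets at least $\min\{\delta^Lb,\ \delta(H-\varepsilon)\}$. This exceeds $1-\delta+h+\varepsilon$ for small $\varepsilon$ and $\delta$ near one, because $\beta b>a>h$. As in (a), nobody disobeys now.

During the $L$ periods, seller 1 earns at most $v$ per period, and its rivals have no profit to give it. Its payoff is thus at most $(1-\delta^L)v+\delta^La$. Every other seller gets at least $\delta^Lb$. \qed

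\subsection*{Proof of Proposition \ref{prop:ladder}}

\paragraph{Step 1: a first punishment.} We claim that $(k_j,\gamma,k_j\gamma+(n-k_j)e_j)$ is attainable for every rung $j$ and every $\gamma\in(e_j,g_j]$. The proof is by induction on $j$.

First take $\gamma=g_j$. For $j=1$, apply Lemma \ref{lem:queue} to $(0,g_1,M)$. For $j>1$, we have $g_j\in(e_{j-1},g_{j-1}]$, so $(k_{j-1},g_j,T)$ is attainable for some $T<ng_j$. Since $k_{j-1}\ge k_j-1$, Lemma \ref{lem:queue} applies again.

Next suppose that the claim holds at $\gamma$. Lemma \ref{lem:queue} extends it to every $\gamma'\le\gamma$ with $n\gamma'>k_j\gamma+(n-k_j)e_j$, that is, with
\[
\gamma'-e_j>\frac{k_j}{n}\,(\gamma-e_j).
\]
Finitely many such steps reach any point of $(e_j,g_j]$. This proves the claim.

On the last rung, let $h_0$ be the largest profit of the single outsider under the schedule or the zero schedule. The zero schedule gives $v$, so $v\le h_0\le e_m$. We may replace $e_m$ by $h_0$. The claim at $\gamma=g_m$ then shows that $(h_0,g_m)$ is an available punishment.

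\paragraph{Step 2: harsher punishments.} Let $h^*$ be the infimum of $h$ over available punishments. By Lemma \ref{lem:enforce}(a), it suffices to show that $h^*=v$. Suppose that $h^*>v$.

Then $h_0>v$, so $h_0$ is earned under the last schedule itself. Randomizing the identities of the holders gives an outcome with profits $(h_0,G,\dots,G)$, where $G\ge g_m>h_0$. Mixing it with zero prices gives profits $(h^*,b^*,\dots,b^*)$, where $b^*=h^*G/h_0>h^*$.

Fix $\beta\in(h^*/b^*,1)$. Modify the last outcome by permuting all sellers uniformly with a small probability. The resulting profits $(a,b,\dots,b)$ satisfy
\[
a>h^*,\qquad \beta b>a,\qquad (1-\beta)v+\beta a<h^* .
\]
By the first inequality, some punishment with $h<a$ is available. Lemma \ref{lem:enforce}(b) then gives a punishment below $h^*$, a contradiction. \qed

\subsection*{Proofs of Corollaries \ref{cor:uniform} and \ref{cor:large}}

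\paragraph{Corollary \ref{cor:uniform}.} We first show that ascending order holds industry profit to $\bar M$, so that $M\to\bar M$ as the grid becomes fine. If all prices exceed $A$, only the first seller is inspected, and profit is at most $1/4$. Otherwise let $m\ge1$ sellers charge at most $A$. The rest are never inspected.

As in the proof of Lemma \ref{lem:rung}, a buyer chooses a maximizer of $\min\{u_j,A\}-p_j$. The probability of no purchase is $P=\prod_{j\le m}p_j$. Ties have positive probability only between equal prices, so profit is continuous on $[0,A]^m$. Suppose that it is maximized at unequal prices. Let $D_-$ be the average demand of the cheapest sellers, and $D_+$ that of the most expensive. Exchanging the match utilities of a cheap and an expensive seller shows that $D_->D_+$.

Raise the prices of the $j$ cheapest sellers by $\varepsilon$. Consumers who switch to other sellers pay more, so profit changes by at least $\varepsilon j(D_--P)+o(\varepsilon)$. Hence $D_-\le P$. Now instead lower the prices of the $j'$ most expensive sellers by $\varepsilon$. Consumers who switch again pay more, so profit changes by at least $\varepsilon j'(P-D_+)+o(\varepsilon)$. Hence $P\le D_+$, a contradiction. A common price is therefore optimal, and it earns at most $\bar M$.

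The function $n\bar w-\bar M$ is continuous and nonincreasing in $A$. It is positive near $A=0$ and negative near $A=1$. By Appendix \ref{app:ladder}, wherever it is nonnegative we have $\bar w=x(A)^2$, which is strictly decreasing. So it has exactly one zero. Since $s=(1-A)^2/2$, the corollary follows. \qed

\paragraph{Corollary \ref{cor:large}.} As $s\to0$, we have $A\to1$ and $s\sim f(1)(1-A)^2/2$. Also
\[
\max_yy\,(1-F(A+y))\sim f(1)(1-A)^2/4\sim s/2 .
\]
By \eqref{eq:approx}, $n\bar w\to z/2$. Moreover $\bar M\to1$ and $M\le1$. On fine grids, therefore, $nw\to z/2$ and $M\to1$.

If $z<2$, apply Theorem \ref{thm:main}(i) and note that total surplus is at most one. If $z>2$, apply Theorem \ref{thm:main}(ii). Here $v\le F(A)^{n-1}\le e^{-c\sqrt n}$ for some $c>0$, while for large $n$ a common price in $[1/n,A]$ gives each seller at least $1/(2n^2)$. At a common price $p$, a consumer who searches until she finds $u_i>A$ gets at least $(A-p)(1-F(A)^n)-s/(1-F(A))$. This tends to one if $p\to0$. \qed

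\subsection*{Proof of Theorem \ref{thm:tacit}}

(i) Fix $r>0$ with $2r<\min\{K-\gamma,\gamma-w\}$, and let $\one=(1,\dots,1)$. For each $\lambda\in\mathbb R^n$ there are prices $p(\lambda)$ such that
\begin{equation}\label{eq:half}
\lambda\cdot\big(\pi(p(\lambda),\sigma)-\gamma\one\big)\ge2r\|\lambda\|\qquad\text{for all }\sigma,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. To see this, apply the definition of $K$ to the normalized positive part of $\lambda$, or set all prices to one if $\lambda\le0$. A seller who charges one sells nothing, so the left side is at least $(K-\gamma)\sum_i\lambda_i^++\gamma\sum_i\lambda_i^-$.

The state of the equilibrium is a vector $\lambda$ with $\|\lambda\|\le r$. It promises the payoffs $\gamma\one+\lambda$, and it starts at zero. Let $\kappa=(1-\delta)/\delta$, and call a state \emph{low} if $\lambda_i<-r+\kappa$ for some $i$. Let $\lambda^i$ be the state with coordinate $i$ equal to $-r$ and all others zero.

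In a low state, all sellers charge zero. Such a state is within $O(\sqrt\kappa)$ of some $\lambda^i$, and $\gamma>2r$, so zero prices satisfy \eqref{eq:half} when $\kappa$ is small. In any other state, sellers charge $p(\lambda)$. If nobody deviates and profits are $\pi$, the next state is
\[
\lambda'=\lambda+\kappa(\lambda+\gamma\one-\pi),\qquad\text{so that}\qquad \gamma\one+\lambda=(1-\delta)\pi+\delta(\gamma\one+\lambda').
\]
By \eqref{eq:half}, $\|\lambda'\|^2\le\|\lambda\|^2-2\kappa r\|\lambda\|+O(\kappa^2)$, which is at most $r^2$ for small $\kappa$. The state thus stays in the ball, and promises are kept under every sequence of orders.

If $i$ is the lowest-numbered deviator, the next state is $\lambda^i$. In a state that is not low, deviating yields at most $1-\delta+\delta(\gamma-r)\le\gamma+\lambda_i$. In a low state, Lemma \ref{lem:top} shows that it yields at most $(1-\delta)w+\delta(\gamma-r)\le\gamma-r$. So no deviation is profitable.

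(ii) With two sellers, seller 1 sells from the first position when $u_1-p_1>\max\{0,\min\{u_2,A\}-p_2\}$, and from the second when $\min\{u_1,A\}-p_1\ge\max\{0,u_2-p_2\}$. Both events grow with $p_2$, so the restriction on $p$ in the definition of $K$ does not bind. By continuity in $\lambda$, there are weights $\lambda_1,\lambda_2>0$ that sum to one with $K_\lambda:=\max_p\min_\sigma\lambda\cdot\pi(p,\sigma)<w$.

We next find a rung. Section \ref{sec:disc} shows that $K\ge y(1-y)/2$ for every grid price $y\le A$. If $A\ge2/5$, then $\bar w\le0.34^2<0.12$, which contradicts $w>K$ on a fine grid. So $A<2/5$, and the maximizer $x=x(A)$ satisfies $x>0.34$ and $A+x<0.74$. A second seller who charges $y$ sells only if $u_2\ge y$ and $u_1\le A+x-y$. It therefore earns at most
\[
\max_{0\le y\le0.74}y(1-y)(0.74-y)\le\max_{0\le y\le0.87}y(0.87-y)^2<0.1<0.34^2 .
\]
On a fine grid we thus have a rung with $k=1$, $g=w$ and $e=h_0<w$.

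Run the algorithm of Lemma \ref{lem:queue} with $\gamma=w$. As the fallback, always choose the order that minimizes $\lambda\cdot\pi$. Step 2 and inequality \eqref{eq:floor} of that proof are unchanged, since a sole holder who obeys never triggers the fallback. The accounting of Step 3, applied to weighted payoffs, gives
\[
\lambda\cdot U\le\max\big\{K_\lambda,\ \gamma-\min\{\lambda_1,\lambda_2\}(\gamma-e)\big\}+\varepsilon .
\]
The maximum is less than $\gamma$. In Step 4, take the $\lambda$-weighted average in place of the sum. For small $\varepsilon$ this again gives a factor $\rho<1$, so $\E\,\delta^{\tau_N}\le\varepsilon$ when $N$ is chosen large enough. The total payoff is then at most $\gamma+e+2\varepsilon$. Hence $(h_0,w)$ is an available punishment, and Step 2 of the proof of Proposition \ref{prop:ladder} completes the argument. \qed

\end{document}
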